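\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\SUP}{\mathrm{SUP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\IP}{\mathrm{IP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the classification of poset definable properties in model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every poset $\Sigma$ determines a property of first-order theories, that of interpreting a poset into which $\Sigma$ embeds. Most of the classical dividing lines are of this form. Garc\'ia and Mennuni, who introduced these properties, asked whether there is a nice characterization of when two posets determine the same property. They also asked whether one-variable theorems can be proved for these properties uniformly.

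Our first main result shows that the properties cannot be classified by complete invariants. Every $K_\sigma$ quasi-order Borel reduces to implication between them, already for posets of height two whose properties lie between the order property and the independence property. Hence equivalence of these properties is not Borel reducible to isomorphism of countable structures, or to the orbit equivalence relation of any Polish group.

Our other main result answers the second question. The one-variable theorem fails for the incidence poset of the rational plane, both in algebraically closed fields of characteristic zero and in real closed fields. It holds, however, for the strongest poset definable property, and consequently for every countable homogeneous poset.
\end{abstract}

\section{Introduction}

Classification theory sorts first-order theories according to the combinatorial configurations that their definable sets can form. The order property ($\OP$), the independence property ($\IP$) and the strict order property ($\SOP$) are the oldest such configurations, and many more have been isolated since. As the list has grown, so has the interest in general schemes that produce all of its members. Such a scheme allows one to ask what the collection of all dividing lines looks like, and which theorems about the familiar ones hold for general reasons.

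Shelah \cite{Shelah00} proposed one scheme, straight definability. A particularly economical one is due to Garc\'ia and Mennuni \cite{GM}. For a poset $\Sigma$, they say that a theory has $\Sigma$-$\SOP$ if it interprets a poset into which $\Sigma$ embeds. They show that $\OP$, $\IP$, $\mathrm{TP}_1$, $\mathrm{TP}_2$, the antichain tree property and $\SOP_3$ are all of this form. Day and Mutchnik \cite{DM}, who call such properties \emph{poset definable}, added $\SOP_n$ for every $n\geq 4$. This paper concerns the first two questions in \cite{GM}, which are about the scheme as a whole.

The first \cite[Question 4.1]{GM} asks for a nice characterization of the pairs $\Sigma,\Sigma'$ for which $\Sigma$-$\SOP$ and $\Sigma'$-$\SOP$ hold of the same theories. Having the same age, that is, the same finite subposets, is sufficient. Garc\'ia and Mennuni observe that it is not necessary. Single instances can be deep: Chernikov's theorem that $\SOP_2=\SOP_3$ \cite{Chernikov26} is one. Still, one might hope to repair the age, for instance by closing it under some list of operations, and so obtain a complete invariant. We show that this is impossible in a strong sense. For each function $f\colon\omega\to\omega$ with $f(i)\leq i$ we construct a poset $\Pi_f$ of height two such that
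\[
\Pi_f\text{-}\SOP\text{ implies }\Pi_g\text{-}\SOP\quad\text{if and only if}\quad \sup_i\,(g(i)-f(i))<\infty
\]
(Theorem \ref{thm:main}). It follows that no Borel assignment of real numbers, of countable structures up to isomorphism, or of orbits of a Polish group gives complete invariants for poset definable properties (Corollary \ref{cor:main}). The question is informal, and it is in this standard sense that we answer it negatively. We do not exclude a Borel criterion that compares two posets directly; see Section \ref{sec:questions}.

The second \cite[Question 4.2]{GM}, recalled recently by Kim \cite{Kim}, concerns \emph{one-variable theorems}. These state that if some formula $\psi(x;y)$ has a given property, then some formula with $|x|=1$ has it. They were proved, by a variety of methods, for $\OP$ and $\IP$ \cite{Shelah90}, $\SOP$ \cite{Lachlan}, $\mathrm{TP}_2$ \cite{Chernikov14}, $\SOP_1$ \cite{Ramsey} and the antichain tree property \cite{AKL}. Garc\'ia and Mennuni ask whether there is a uniform proof for $\Sigma$-$\SOP$. There is not, because the statement is false (Theorem \ref{thm:counter}). On the other hand, we prove the one-variable theorem for their strict universal-order property $\SUP$, which implies every other poset definable property (Theorem \ref{thm:sup}). We deduce it for every countable homogeneous $\Sigma$.

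Some ideas in Section \ref{sec:equivalence} have precedents. For posets of height two, $\Sigma$-$\SOP$ amounts to coding a bipartite graph by a formula. This is a close relative of the configurations of Guingona and Hill \cite{GH} and of Walsberg's trace definability \cite{Walsberg}. Malliaris and Shelah \cite{MS} used random graphs at rapidly separating scales to embed $\mathcal P(\omega)/\mathrm{fin}$ in Keisler's order. Hatami and Hatami \cite{HH} refuted the implicit graph conjecture by showing that sparse graphs outnumber short descriptions, and we use a count of the same kind.

\subsection{Outline}

Section \ref{sec:background} gives the definitions, treats posets of height two, and recalls the facts we need about Borel reducibility. Section \ref{sec:equivalence} constructs the posets $\Pi_f$. Section \ref{sec:variables}, on one-variable theorems, can be read independently of Section \ref{sec:equivalence}. Section \ref{sec:questions} lists what remains open.

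\section{Poset definable properties}\label{sec:background}

\subsection{Definitions}

Theories are complete and have infinite models, and $\bbM$ is a monster model of the theory $T$ at hand. Variables may be finite tuples. We write $[n]$ for $\{1,\dots,n\}$.

\begin{definition}[\cite{GM}]
A formula $\psi(x;y)$ \emph{represents} a poset $\sigma$ if there are tuples $(d_s)_{s\in\sigma}$ such that
\[
\psi(\bbM;d_s)\subseteq\psi(\bbM;d_t)\quad\text{if and only if}\quad s\leq t.
\]
It has \emph{$\Sigma$-$\SOP$} if it represents every finite subposet of $\Sigma$, and it has $\SUP$ if it represents every finite poset. A theory has one of these properties if some formula does.
\end{definition}

We write $\Sigma\Rightarrow\Sigma'$ if every theory with $\Sigma$-$\SOP$ has $\Sigma'$-$\SOP$, and $\Sigma\equiv\Sigma'$ if the converse holds as well.

\begin{fact}[{\cite[Proposition 1.4]{GM}}]\label{fact:interpret}
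A theory has $\Sigma$-$\SOP$ if and only if $\bbM$ interprets a poset into which $\Sigma$ embeds.
\end{fact}

In particular, a disjoint union $\Sigma\sqcup\Sigma'$ defines the conjunction of the two properties.

\subsection{Posets of height two}

A bipartite graph $G=(A,B,E)$ comes with a left side $A$ and a right side $B$, and $E\subseteq A\times B$. Let $\Sigma(G)$ be the poset on $A\sqcup B$ whose strict order is $E$.

\begin{definition}
A formula $\varphi(x;y)$ \emph{traces} $G$ in a structure $M$ if there are tuples $(u_a)_{a\in A}$ and $(v_b)_{b\in B}$ in $M$ such that $M\models\varphi(u_a;v_b)$ if and only if $(a,b)\in E$. A theory traces $G$ if some formula traces $G$ in $\bbM$.
\end{definition}

Parameters of $\varphi$ can be absorbed into the tuples $v_b$. A theory has $\OP$ exactly when it traces the \emph{half graph}, which has a copy of $\omega$ on each side and edges $(i,j)$ for $i<j$. A theory with $\IP$ traces every countable bipartite graph.

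The next lemma generalizes the treatment of $\OP$ and $\IP$ in \cite{GM}. Its proof is the two-level case of the construction in \cite[Theorem 1]{DM}.

\begin{lemma}\label{lem:trace}
A theory has $\Sigma(G)$-$\SOP$ if and only if it traces $G$.
\end{lemma}

\begin{proof}
If $\Sigma(G)$ embeds into an interpretable poset, the formula defining the order traces $G$.

Conversely, let $\varphi(x;y)$ trace $G$, padded so that $|x|=|y|$. Fix distinct elements $e_0,e_1$. Order $\{e_0,e_1\}\times\bbM^{|x|}\times\bbM$ by putting $(e_0,u,w)<(e_1,v,w')$ when $\varphi(u;v)$ holds, with no other strict relations. This is a definable poset. Choose distinct elements $w_z$ for $z\in A\sqcup B$. Then $a\mapsto(e_0,u_a,w_a)$ and $b\mapsto(e_1,v_b,w_b)$ give an embedding of $\Sigma(G)$.
\end{proof}

\subsection{Borel reducibility}

Let $R$ and $R'$ be binary relations on Polish spaces. Then $R$ is \emph{Borel reducible} to $R'$ if there is a Borel map $h$ with $x\mathrel{R}y\iff h(x)\mathrel{R'}h(y)$. A relation is $K_\sigma$ if it is a countable union of compact sets. We regard $\Rightarrow$ and $\equiv$ as relations on the Polish space of partial orders with domain $\omega$.

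Let $\mathcal X=\{f\in\omega^\omega: f(i)\leq i\text{ for all }i\}$. For $f,g\in\mathcal X$, write $g\lesssim f$ if $g-f$ is bounded above.

\begin{fact}[Rosendal \cite{Rosendal}]\label{fact:rosendal}
Every $K_\sigma$ quasi-order on a Polish space is Borel reducible to $\lesssim$.
\end{fact}

\begin{fact}[Kechris and Louveau \cite{KL}]\label{fact:KL}
The $K_\sigma$ equivalence relation $E_1$ of eventual equality on $(2^\omega)^\omega$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{fact}

\section{Equivalence of poset definable properties}\label{sec:equivalence}

The poset $\Pi_f$ will come from a disjoint union of finite graphs which, at the $i$th scale, have up to $f(i)$ random matchings. Any theory can add boundedly many further matchings, using equalities between extra coordinates. Our task is to find a theory that can do no better. A random matching of size $n$ carries about $n\log n$ bits of information. We will show that a fixed formula can supply only a constant multiple of this, provided the graphs at later scales have large girth.

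\subsection{Counting the graphs traced by a formula}

For a graph $\Gamma$, let $M(\Gamma)$ be the disjoint union of $\Gamma$ and $(\bbQ,<)$, in the language $\{E,<\}$. A formula is \emph{$r$-local} if its quantifiers are relativized to the ball of radius $r$ about its free variables in the Gaifman graph. Its truth at a tuple depends only on the isomorphism type of that ball with the tuple named.

\begin{fact}[Gaifman \cite{Gaifman}]\label{fact:gaifman}
In a finite relational language, every formula is equivalent to a Boolean combination of sentences and local formulas. In particular, in any one structure it is equivalent to an $r$-local formula for some $r$.
\end{fact}

\begin{definition}
Let $K$ be a nonempty finite induced subgraph of a countable graph $\Gamma$. Let $\Gamma/K$ be the multigraph obtained by deleting the edges of $K$ and identifying all vertices of $K$. We call $\Gamma$ an \emph{$\ell$-extension} of $K$ if every vertex of $\Gamma$ has infinite degree and $\Gamma/K$ has no cycle of length at most $\ell$. Two parallel edges count as a cycle.
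\end{definition}

\begin{lemma}\label{lem:count}
Let $\varphi(x;y)$ be $r$-local, let $k=|x|+|y|$, and put $c=(2r+2)(3k+1)$. Let $n\geq\max(c,3)$, and let $K$ be a nonempty graph with at most $n^2$ vertices. Then at most $n^{12cn}$ bipartite graphs with left side $[n]$ and right side $[3n]$ are traced by $\varphi$ in $M(\Gamma)$ for some $cn$-extension $\Gamma$ of $K$.
\end{lemma}

\begin{proof}
Put $L=cn$. Fix an $L$-extension $\Gamma$ of $K$ and tuples $(u_a)_{a\in[n]}$, $(v_b)_{b\in[3n]}$ in $M(\Gamma)$. List their coordinates as $z_1,\dots,z_N$, so that $N\leq 3kn$ and $(2r+2)(N+1)\leq L$. Let $S$ consist of $K$ and the coordinates lying in $\Gamma$. Write $\delta(w)$ for the distance from a vertex $w$ to $S$, and let $U=\{w\in\Gamma:\delta(w)\leq r\}$. By locality, the traced graph is determined by the isomorphism type of
\begin{equation}\label{eq:type}
(M(\Gamma[U]),z_1,\dots,z_N).
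\end{equation}
We will describe this isomorphism type by a small amount of data.

For each $w\in U\setminus S$, choose a neighbor one step closer to $S$ and call it the \emph{parent} of $w$. The parent edges partition $U$ into trees of depth at most $r$, rooted at the vertices of $S$. Call an edge of $\Gamma[U]$ \emph{extra} if it is neither a parent edge nor an edge of $K$.

\begin{claim}
There are at most $N$ extra edges.
\end{claim}

\begin{proof}[Proof of the claim]
In $\Gamma/K$, the trees rooted in $K$ merge into one tree of depth at most $r$. So there are at most $N+1$ trees in all. If there were $N+1$ extra edges, they would contain a cycle, possibly a loop, once each tree is contracted to a point. Join consecutive edges of this cycle by paths of length at most $2r$ inside the trees. The result is a cycle in $\Gamma/K$ of length at most $(2r+1)(N+1)\leq L$, which is a contradiction.
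\end{proof}

Let $W$ consist of $S$, the endpoints of the extra edges, and all their ancestors. Then $|W\setminus S|\leq 2rN$. So $\Gamma[W]$ has at most $L$ vertices outside $K$, and at most $L$ edges that are not edges of $K$.

The graph $\Gamma[U]$ can be recovered from $\Gamma[W]$ and $S$. Indeed, $W$ is closed under parents, so on $W$ the function $\delta$ can be computed inside $\Gamma[W]$. Every edge of $\Gamma[U]$ with an endpoint outside $W$ is a parent edge. A vertex $w$ with $\delta(w)=r$ has no children. A vertex with $\delta(w)<r$ has all its infinitely many neighbors in $U$, so it has $\aleph_0$ children outside $W$. Thus $\Gamma[U]$ is obtained from $\Gamma[W]$ by attaching, to each $w\in W$ with $\delta(w)<r$, countably many copies of the $\aleph_0$-branching tree of depth $r-\delta(w)-1$.

Since $(\bbQ,<)$ is homogeneous, the following data therefore determine \eqref{eq:type}:
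\begin{enumerate}
\item the number of vertices of $W\setminus K$, which we name by an initial segment of $[L]$;
\item the edges of $\Gamma[W]$ that are not edges of $K$;
\item for each $j\leq N$, the name of $z_j$ if $z_j\in\Gamma$, and its rank among the rational coordinates otherwise.
\end{enumerate}
Vertices of $K$ serve as their own names. There are at most $n^2+2L\leq 3n^2\leq n^3$ names and ranks. So the number of possibilities for the data is at most
\[
(L+1)\,(n^6+1)^L\,n^{3L}\leq 4^Ln^{9L}\leq n^{12L}.\qedhere
\]
\end{proof}

\subsection{Choosing the matchings}

List all local partitioned formulas of the language $\{E,<\}$ as $(\varphi_m)_{m<\omega}$, each with a fixed radius. Let $c_m$ be the constant that Lemma \ref{lem:count} assigns to $\varphi_m$.

For each $i<\omega$ we will choose an integer $n_i$ and injections $\pi_{i,1},\dots,\pi_{i,i}\colon[n_i]\to[3n_i]$. For $0\leq k\leq i$, let $G_{i,k}$ be the bipartite graph with sides $[n_i]$ and $[3n_i]$ whose edges are
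\[
(a,\pi_{i,j}(a))\qquad\text{for } a\in[n_i] \text{ and } 1\leq j\leq k.
\]
For $f\in\mathcal X$, put
\[
K_{f,i}=\bigsqcup_{j\leq i}\ \bigsqcup_{k\leq f(j)}G_{j,k}.
\]
We view $K_{f,i}$ as an ordinary graph. It depends on $f$ only through $f(0),\dots,f(i)$.

\begin{lemma}\label{lem:random}
The choices can be made so that $(n_i)$ is increasing and the following hold for every $i$.
\begin{enumerate}
\item $n_i\geq\max(i,3)$, and $K_{f,i}$ has at most $n_i^2$ vertices for every $f\in\mathcal X$.
\item If $i>0$, then $G_{i,i}$ has no cycle of length at most $i\,n_{i-1}$.
\item Suppose that $f\in\mathcal X$, that $m\leq i$ and $c_m\leq i$, and that $f(i)+24c_m<l\leq i$. Then $\varphi_m$ does not trace $G_{i,l}$ in $M(\Gamma)$ for any $c_mn_i$-extension $\Gamma$ of $K_{f,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n_0=4$. Let $i>0$, suppose the earlier choices have been made, and put $\ell=i\,n_{i-1}$. The graphs $K_{f,i}$ will have at most $4(i+1)n_i+\sum_{j<i}4(j+1)n_j$ vertices. So we may take $n=n_i>n_{i-1}$ large enough that (1) holds and
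\[
n\geq i^2,\qquad n\geq(i+1)^{\ell},\qquad n^{n/2}>(i+1)!\,(i+1)^2 .
\]

Choose the values $\pi_{i,j}(a)$ at random, one at a time, in lexicographic order of $(j,a)$. Call a right vertex $b$ \emph{admissible} at step $(j,a)$ if it is not yet a value of $\pi_{i,j}$ and its distance from $a$ in the graph built so far exceeds $\ell$. All degrees stay at most $i$, so at most $(i+1)^\ell\leq n$ vertices lie within distance $\ell$ of $a$. Hence at least $n$ of the $3n$ right vertices are admissible. Let $\pi_{i,j}(a)$ be uniformly distributed among them. Then (2) holds for every outcome.

Fix $f,m,l$ as in (3), and condition on $\pi_{i,1},\dots,\pi_{i,f(i)}$. This fixes $K_{f,i}$. By Lemma \ref{lem:count}, it also fixes a family of at most $n^{12c_mn}$ graphs that $G_{i,l}$ has to avoid.

Let $H$ be one of them. If a left vertex of $H$ has degree more than $i$, then $G_{i,l}\neq H$. Otherwise, $G_{i,l}=H$ requires each of the next $(l-f(i))n$ steps to pick one of at most $i$ prescribed vertices. Given the earlier steps, each does so with probability at most $i/n\leq n^{-1/2}$. Since $l-f(i)\geq 24c_m+1$, condition (3) fails for $f,m,l$ with probability at most
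\[
n^{12c_mn}\cdot n^{-(24c_m+1)n/2}=n^{-n/2}.
\]
There are at most $(i+1)!\,(i+1)^2$ choices of $f(0),\dots,f(i),m,l$. So some outcome satisfies (3) for all of them.
\end{proof}

\subsection{The posets $\Pi_f$}

Fix choices as in Lemma \ref{lem:random}. For $f\in\mathcal X$, let $G_f$ be the disjoint union of the half graph and all the $G_{i,k}$ with $i<\omega$ and $k\leq f(i)$. Put $\Pi_f=\Sigma(G_f)$. We list the vertices of the $G_{i,k}$ in order of $(i,k)$, alternating with the vertices of the half graph. This gives $\Pi_f$ the domain $\omega$ and makes $f\mapsto\Pi_f$ continuous.

\begin{theorem}\label{thm:main}
For all $f,g\in\mathcal X$, we have $\Pi_f\Rightarrow\Pi_g$ if and only if $g\lesssim f$. Moreover, $\IP$ implies $\Pi_f$-$\SOP$, which implies $\OP$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:trace} throughout. It gives the last sentence at once.

Suppose that $g(i)\leq f(i)+d$ for all $i$, and that $\varphi(x;y)$ traces $G_f$ in $\bbM$. We call the half graph and the graphs $G_{i,l}$ the \emph{summands} of $G_g$. Choose pairwise distinct elements of $\bbM$: a tag for each summand, an element $w_b$ for each right vertex $b$ of $G_g$, and one more element $*$.

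Consider a summand $G_{i,l}$ with tag $e$, and let $k=\min(l,f(i))$, so that $l-k\leq d$. The graph $G_{i,k}$ occurs in $G_f$. Let $u_a,v_b$ be the tuples with which $\varphi$ traces it. To a right vertex $b$ of $G_{i,l}$ assign $(v_b,e,w_b)$. To a left vertex $a$ assign $(u_a,e,p_1,\dots,p_d)$, where $p_1,\dots,p_d$ lists the elements $w_{\pi_{i,j}(a)}$ for $k<j\leq l$, padded with $*$. Treat the half graph in the same way, with every $p_j$ equal to $*$. Then the formula
\[
\theta(x,x',x_1,\dots,x_d;\,y,y',y_0):\qquad x'=y'\ \wedge\ \Bigl(\varphi(x;y)\vee\bigvee_{j=1}^{d}x_j=y_0\Bigr)
\]
traces $G_g$. So $\Pi_f\Rightarrow\Pi_g$.

Conversely, suppose that $g-f$ is not bounded above. Take the disjoint union of the $G_{i,k}$ with $k\leq f(i)$, and make each of its vertices the root of a new $\aleph_0$-branching tree of infinite depth. Call the resulting graph $\Gamma_f$, and let $T_f$ be the theory of $M(\Gamma_f)$. The formula $E(x,y)\vee x<y$ traces $G_f$ in $M(\Gamma_f)$, with the half graph placed in $\bbQ$. So $T_f$ has $\Pi_f$-$\SOP$.

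For every $i$, the graph $\Gamma_f$ is an $in_i$-extension of $K_{f,i}$. Indeed, the component of the contracted vertex in $\Gamma_f/K_{f,i}$ is a tree. Any cycle therefore lies in some $G_{j,k}$ with $j>i$, and by Lemma \ref{lem:random}(2) its length exceeds $j\,n_{j-1}\geq in_i$.

Suppose that $T_f$ traces $G_g$. By Fact \ref{fact:gaifman}, it does so by some $\varphi_m$. Tracing a given finite graph is a first-order condition, so $\varphi_m$ traces every $G_{i,g(i)}$ in $M(\Gamma_f)$ itself. Choose $i\geq\max(m,c_m)$ with $g(i)>f(i)+24c_m$. Then $\Gamma_f$ is a $c_mn_i$-extension of $K_{f,i}$, and Lemma \ref{lem:random}(3) fails for $l=g(i)$. So $T_f$ does not have $\Pi_g$-$\SOP$.
\end{proof}

\begin{corollary}\label{cor:main}
Every $K_\sigma$ quasi-order on a Polish space is Borel reducible to $\Rightarrow$, and every $K_\sigma$ equivalence relation is Borel reducible to $\equiv$. The relation $\equiv$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. All of this holds already for posets of height two.
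\end{corollary}

\begin{proof}
Given a $K_\sigma$ quasi-order, apply Fact \ref{fact:rosendal} to its converse and compose with $f\mapsto\Pi_f$. If the quasi-order is symmetric, the same map reduces it to $\equiv$. In particular $E_1$ is Borel reducible to $\equiv$, and Fact \ref{fact:KL} applies.
\end{proof}

Equality of real numbers and isomorphism of countable structures are both orbit equivalence relations of Polish groups. So, for example, there is no Borel operation on ages whose values agree exactly when the corresponding properties do.

\begin{remark}
The theories $T_f$ are NIP. Indeed, for large $i$, Lemma \ref{lem:count} shows that $\varphi_m$ traces at most $n_i^{12c_mn_i}$ of the $2^{3n_i^2}$ bipartite graphs with sides $[n_i]$ and $[3n_i]$. So the theorem and its corollary remain true if implication is tested on NIP theories alone.
\end{remark}

\begin{remark}
Day and Mutchnik \cite[Theorem 1]{DM} show that, for $n\geq3$, $\SOP_n$ is defined by the poset $\Sigma_n$ on $n\times\omega$ in which $(i,j)<(i',j')$ when $i<i'$ and $j<j'$. Thus $\Sigma_n\sqcup\Pi_f$ is a poset of height $n$ defining a strengthening of $\SOP_n$. Each $T_f$ defines an infinite linear order, so it has $\SOP_n$. Hence $\Sigma_n\sqcup\Pi_f\Rightarrow\Sigma_n\sqcup\Pi_g$ if and only if $g\lesssim f$, and the same complexity appears above each level of the $\SOP_n$ hierarchy.
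\end{remark}

\section{One-variable theorems}\label{sec:variables}

Say that $\Sigma$ \emph{satisfies the one-variable theorem} if, in every theory with $\Sigma$-$\SOP$, some formula $\psi(x;y)$ with $|x|=1$ has $\Sigma$-$\SOP$.

\subsection{The incidence poset of the plane}

Let $\Lambda$ be the poset consisting of the points and the non-vertical lines of $\bbQ^2$, with each point placed below the lines through it. For $q\geq1$, let $\Lambda_q$ be the subposet consisting of the points of $[q]\times[2q^2]$ and the lines with slope in $[q]$ and intercept in $[q^2]$. Each of these $q^3$ lines contains $q$ of these $2q^3$ points. So $\Lambda_q$ has $3q^3$ elements and $q^4$ incidences.

The argument for algebraically closed fields is elementary. For real closed fields we use the following bound.

\begin{fact}[Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}]\label{fact:semilinear}
Let $R\subseteq\bbR^{d}\times\bbR^{d}$ be defined by a Boolean combination of linear inequalities, and let $\varepsilon>0$. There is a constant $C$ such that, for all finite $A,B\subseteq\bbR^d$, if the bipartite graph $R\cap(A\times B)$ contains no $K_{2,2}$, then it has at most $C(|A|+|B|)^{1+\varepsilon}$ edges.
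\end{fact}

\begin{theorem}\label{thm:counter}
The poset $\Lambda$ does not satisfy the one-variable theorem. In both $\mathrm{ACF}_0$ and $\mathrm{RCF}$, some formula with $|x|=2$ has $\Lambda$-$\SOP$, and no formula with $|x|=1$ does.
\end{theorem}

\begin{proof}
In a field of characteristic zero, the singletons and lines of the plane form a definable family. This family represents $\Lambda$.

Suppose that $\psi(x;y)$, with $|x|=1$, has $\Lambda$-$\SOP$ in $\mathrm{ACF}_0$. By strong minimality, there is $m$ such that each set defined by an instance of $\psi$, or else its complement, has at most $m$ elements. By the sunflower lemma \cite{ER}, there is $D$ such that any $D$ distinct sets of size at most $m$ include $m+2$ whose pairwise intersections all coincide. Let $(X_s)_{s\in\Lambda_q}$ be sets defined by instances of $\psi$ that represent $\Lambda_q$. They are pairwise distinct. We count the incidences $a<b$.

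A line $b$ with $X_b$ finite lies above at most $2^m$ points. A point $a$ with $X_a$ cofinite lies below at most $2^m$ lines. In every other incidence $X_a$ is finite and $X_b$ is cofinite. Call these incidences \emph{mixed}, and call a point \emph{shared} if it occurs in at least two mixed incidences.

No line $b$ has mixed incidences with $D$ shared points. Otherwise, take $a_0,\dots,a_{m+1}$ among these points whose sets have a common pairwise intersection $Z$. Take a mixed incidence $a_0<b'$ with $b'\neq b$. The complement of $X_{b'}$ is disjoint from $Z$, and it meets at most $m$ of the disjoint sets $X_{a_j}\setminus Z$. So $X_{a_j}\subseteq X_{b'}$ for some $j\geq1$. Then the distinct lines $b$ and $b'$ both pass through $a_0$ and $a_j$, which is impossible.

Hence $q^4\leq(2^m+D+1)\cdot3q^3$. This is false for large $q$.

Now suppose that $\psi(x;y)$, with $|x|=1$, has $\Lambda$-$\SOP$ in $\mathrm{RCF}$. It represents each $\Lambda_q$ with parameters in $\bbR$. By o-minimality, there is $m$ such that each set it defines in $\bbR$ is a union of some of the $2m+1$ points and open intervals determined by reals $r_1<\dots<r_m$. Code the set by these reals together with $2m+1$ bits. Distinct sets have distinct codes, and inclusion is expressed on codes by a fixed Boolean combination of linear inequalities. The incidence graph contains no $K_{2,2}$. So Fact \ref{fact:semilinear}, with $\varepsilon=1/4$, gives $q^4\leq C(3q^3)^{5/4}$. This is again false for large $q$.
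\end{proof}

\begin{remark}
The failure is not confined to properties that stable theories can have. By the case of $\mathrm{RCF}$, it also occurs for $\Lambda\sqcup\omega$ and for $\Lambda\sqcup\Sigma_n$, which define strengthenings of $\SOP$ and of $\SOP_n$.
\end{remark}

\subsection{Homogeneous posets}

We now turn to the positive result. The new formula in its proof is of the kind used in Lachlan's argument for $\SOP$ \cite{Lachlan}. By an \emph{ordered poset} we mean a poset together with a linear order $\prec$ extending its strict order.

\begin{fact}[\cite{NR,PTW}]\label{fact:ramsey}
The finite ordered posets form a Ramsey class. That is, for finite ordered posets $A$ and $B$, there is a finite ordered poset $C$ such that, for any $2$-coloring of the copies of $A$ in $C$, some copy of $B$ has all its copies of $A$ colored alike.
\end{fact}

\begin{theorem}\label{thm:sup}
If a theory has $\SUP$, then some formula $\psi(x;y)$ with $|x|=1$ has $\SUP$.
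\end{theorem}

\begin{proof}
Let $\psi(x,x';y)$ have $\SUP$. By induction on the number of object variables, it suffices to find a formula with $\SUP$ whose object variable is $x$ or $x'$. So assume that $\psi$, partitioned as $\psi(x';x,y)$, fails to represent some finite poset $\sigma$. We show that
\[
\theta(x;y,z):\qquad \exists x'\,\bigl(\psi(x,x';y)\wedge\neg\psi(x,x';z)\bigr)
\]
has $\SUP$.

Let $(P,\leq,\prec)$ be the Fra\"iss\'e limit of the finite ordered posets. By compactness, there are tuples $(d_s)_{s\in P}$ such that the sets $X_s=\psi(\bbM;d_s)$ represent $(P,\leq)$. For $a\in\bbM^{|x|}$, write $s\leq_a t$ if the fiber of $X_s$ over $a$ is contained in the fiber of $X_t$ over $a$. Then $\leq_a$ is a preorder extending $\leq$, and $\theta(a;d_s,d_t)$ says that $s\not\leq_a t$.

Call a triple $(s,s',t)$ of distinct elements of $P$ \emph{good} if there is $a$ with $s\not\leq_a t$ and $s'\leq_a t$. This is a first-order condition on $(d_s,d_{s'},d_t)$. By Fact \ref{fact:ramsey} and compactness, we may choose the $d_s$ so that goodness depends only on the isomorphism type of the triple in $(P,\leq,\prec)$.

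\begin{claim}
There is an isomorphism type $\tau$ of pairs $(s',t)$ with $s'\not\leq t$ that has the following property. Every triple $(s,s',t)$ in which $(s',t)$ has type $\tau$, $s\not\leq s'$ and $s\not\leq t$ is good.
\end{claim}

\begin{proof}[Proof of the claim]
In $P$, take a copy of $\sigma$ and an element $t_0$ above all of it. Take also an element $s_0$ that is incomparable to all these elements and precedes them in $\prec$. Choose $(a,a')\in X_{s_0}\setminus X_{t_0}$. The fibers over $a$ do not represent $\sigma$. So there are $s',t\in\sigma$ with $s'\not\leq t$ and $s'\leq_a t$. Let $\tau$ be the type of $(s',t)$.

Consider any type of triple as in the claim. We realize it as $(s,s',t)$, for these particular $s'$ and $t$, with $s>s_0$. To do so, add to $\sigma\cup\{s_0\}$ a maximal element $s$. Below it put $s_0$, whichever of $s',t$ the type places below $s$, and their predecessors in $\sigma$. Insert $s$ into $\prec$ after $s_0$, in the prescribed position relative to $s'$ and $t$. The result is an ordered poset in which $(s,s',t)$ has the given type. So such an $s$ exists in $P$.

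Now $X_{s_0}\subseteq X_s$ and $X_t\subseteq X_{t_0}$, so $(a,a')\in X_s\setminus X_t$. Thus $s\not\leq_a t$, and $(s,s',t)$ is good. Hence so is every triple of its type.
\end{proof}

There are three possibilities for $\tau$: either $t<s'$, or the two elements are incomparable and come in one of the two orders under $\prec$. Let $\rho$ be any finite poset. In each case, $P$ contains a copy of $\rho$ and an element $t$ such that $(s,t)$ has type $\tau$ for every $s\in\rho$. Put $Y_s=\theta(\bbM;d_s,d_t)$ for $s\in\rho$.

If $s\leq s'$, then $X_s\subseteq X_{s'}$, so $Y_s\subseteq Y_{s'}$. If $s\not\leq s'$, then $(s,s',t)$ is good by the claim, and this says exactly that $Y_s\not\subseteq Y_{s'}$. So $\theta$ represents $\rho$.
\end{proof}

\begin{fact}[Schmerl \cite{Schmerl}]\label{fact:schmerl}
A countable homogeneous poset is an antichain, a disjoint union of copies of $(\bbQ,<)$, a $\bbQ$-indexed ordinal sum of antichains of a fixed size, or the generic poset.
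\end{fact}

\begin{corollary}
Every countable homogeneous poset satisfies the one-variable theorem.
\end{corollary}

\begin{proof}
We go through Fact \ref{fact:schmerl}. Antichains are represented by $x=y$, and the generic poset is covered by Theorem \ref{thm:sup}.

In the two remaining cases $\Sigma$ has an infinite chain, so a theory with $\Sigma$-$\SOP$ has $\SOP$. By Lachlan's theorem \cite{Lachlan} and compactness, there are uniformly definable sets $Z_j\subseteq\bbM$, for $j\in\mathbb Z$, with $Z_j\subsetneq Z_{j+1}$. In both cases the order on a finite subposet $\sigma$ of $\Sigma$ is the intersection of two linear orders. Let $\alpha,\beta\colon\sigma\to[\,|\sigma|\,]$ be their rank functions. Then the sets $Z_{\alpha(s)}\setminus Z_{-\beta(s)}$ represent $\sigma$.
\end{proof}

\section{Open Questions}\label{sec:questions}

Corollary \ref{cor:main} is a lower bound on the complexity of $\equiv$. The definition quantifies over all countable theories, so it gives only a coanalytic upper bound.

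\begin{question}
Is $\equiv$ a Borel equivalence relation?
\end{question}

The posets $\Sigma_n$ that define $\SOP_n$ are not homogeneous, and the results of Section \ref{sec:variables} do not decide their case.

\begin{question}
Does $\Sigma_n$ satisfy the one-variable theorem for $n\geq4$?
\end{question}

Finally, two variables suffice in both theories of Theorem \ref{thm:counter}. This leaves room for a weaker uniform statement.

\begin{question}
Is there, for each poset $\Sigma$, an integer $k$ such that every theory with $\Sigma$-$\SOP$ has a witness $\psi(x;y)$ with $|x|\leq k$?
\end{question}

\end{document}
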